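# Stable satellite waves and nearly complete mode conversion in a binary chain with a nonlinear plaquette

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a symmetric monochromatic wave by four Kerr sites inserted in an infinite binary chain. For weak coupling $\epsilon$ to the waveguides we classify the stationary solutions. We prove that for every inner coupling $0<\gamma<3/2$ there is an open domain where all of them are unstable. Throughout this domain the lattice has exact solutions that emit satellites with spacing $2\gamma+(\gamma-\frac12)\epsilon^2+O(\epsilon^4)$. On an open part of it these solutions are orbitally asymptotically stable against all small square-summable perturbations. Near a band edge we construct other exact solutions that convert more than 98.9% of the incident flux into two antisymmetric satellites. A dimer can convert at most 50%.

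## I. Introduction

The study of symmetry breaking (SB) by a Kerr nonlinearity goes back to Akhmediev's work on layered structures [1]. For a few coupled sites it was developed by Eilbeck *et al.* [2], and it was later extended to sites attached to linear waveguides [3,4]. Scattering states of such open systems can also have oscillatory instabilities [5,6].

Maksimov and Sadreev [7] placed a dimer and a square plaquette in a binary chain. For the dimer they found mode conversion of about 50%. For the plaquette they found numerically a domain without stable stationary solutions, in which satellite waves are emitted. Pichugin and Sadreev [8] then found such a frequency comb in the coupled mode equations of a dimer. They located the instability of the symmetric solution analytically, while the stability of the SB solutions and the existence of the comb rested on numerics. Oscillations of driven Kerr cavities have also been studied by numerical continuation [9] and observed [10]. The proofs known to us concern different problems: combs in the Lugiato–Lefever equation [11], where damping is built into the equation, and quasiperiodic lattice states that do not radiate [12,13].

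In the present paper we answer two questions for the plaquette of Ref. [7], keeping the infinite conservative lattice.

The first is whether satellite emission is a permanent regime or a long transient. The waveguides have a continuous spectrum and a slowly decaying memory, so neither a finite simulation nor coupled mode theory settles this. We prove the absence of stable stationary solutions in an explicit domain (Theorem 1) and construct exact combs there (Theorem 2). We then prove their nonlinear stability on a subdomain (Theorem 3).

The second is how much of the incident flux the satellites can carry. We show that exact solutions exceed 98.9% (Theorem 4).

## II. Lattice and basic equations

The amplitudes on the two chains obey

$$i\dot u_n=-J_nu_{n+1}-J_{n-1}u_{n-1}-K_nv_n+\lambda(\delta_{n,0}+\delta_{n,1})|u_n|^2u_n \tag{1}$$

and the same equation with $u\leftrightarrow v$. Here $J_{\pm1}=\epsilon$, $J_0=K_0=K_1=\gamma$, all other couplings equal 1, and $\lambda>0$. The nonlinear term only rotates phases, so the flow on bounded sequences exists for all real $t$. By Gronwall's inequality it maps $\Psi+\ell^2$ homeomorphically onto $\Psi(t)+\ell^2$.

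The wave $u_n=v_n=A_0(2\sin k_1)^{-1/2}e^{ik_1n-iEt}$, with $E=-1-2\cos k_1$, is incident from the left. We put

$$\eta=\epsilon^2,\qquad \Delta=E/\eta,\qquad F^2=\frac{\lambda|A_0|^2\sin k_1}{2\eta^2}. \tag{2}$$

The two mirror symmetries give the basis $e_s=(1,1,-1,-1)$, $e_a=(1,-1,1,-1)$, $e_c=(1,1,1,1)$, $e_d=(1,-1,-1,1)$. For $j\ge0$ write

$$(u_{-j},v_{-j},u_{1+j},v_{1+j})=\sqrt{\eta/\lambda}\;e^{-iEt}\sum_\alpha x_{\alpha,j}e_\alpha,\qquad b_\alpha=x_{\alpha,0}. \tag{3}$$

All $\ell^2$ norms refer to the variables $x$. Each mode is now coupled to its own linear half-chain:

$$i\dot b_\alpha=(2\gamma\Lambda_\alpha-E)b_\alpha+\eta\mathcal N_\alpha(b)-\epsilon x_{\alpha,1},\qquad \Lambda=\mathrm{diag}(0,0,-1,1). \tag{4}$$

Here $\mathcal N_\alpha=\frac14e_\alpha\cdot(|\psi|^2\psi)$, with $\psi=\sum b_\alpha e_\alpha$ and the product taken sitewise. The half-chains have band centers $o_s=o_c=-1$ (symmetric channel) and $o_a=o_d=1$ (antisymmetric channel).

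Define $k_\alpha(\omega)$ by $\omega=o_\alpha-2\cos k_\alpha$, with $0\le k_\alpha\le\pi$ in the band and $\mathrm{Im}\,k_\alpha>0$ outside it. The surface Green function is $\sigma_\alpha=-e^{ik_\alpha}$. In the band

$$\sigma_\alpha(\omega)=\tfrac12(\omega-o_\alpha)-i\Gamma_\alpha(\omega),\qquad \Gamma_\alpha(\omega)=\sqrt{1-(\omega-o_\alpha)^2/4}, \tag{5}$$

and outside it we set $\Gamma_\alpha=0$. The function $\sigma_\alpha$ is analytic and bounded by 1 in the upper half-plane. It is continuous up to the real axis, and continues analytically across it except at the band edges.

By a *comb* we mean a solution with $b(t)=B(\Omega t)$, $B(\varphi)=\sum_mB_me^{-im\varphi}$, and

$$x_{\alpha,j}=\epsilon\sum_mB_{\alpha,m}e^{ijk_\alpha(E+m\Omega)-im\Omega t}-\epsilon f_\alpha\frac{\sin k_1j}{\sin k_1},\qquad j\ge1, \tag{6}$$

where $f=(F,0,F,0)$. Its only incoming part is the incident wave, whose phase is chosen so that $F>0$. We take $B$ in the Banach algebra $\mathcal W$ with norm $\sum(1+|m|)|B_m|$. Equation (1) then reduces exactly to

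$$[E+m\Omega-2\gamma\Lambda_\alpha-\eta\sigma_\alpha(E+m\Omega)]B_{\alpha,m}=\eta[\mathcal N(B)+f]_{\alpha,m}. \tag{7}$$

Stationary solutions are those with constant $B$.

The incident flux is $\eta F^2/\sin k_1$ in these units. A line $(\alpha,m)$ other than $(s,0)$ and $(c,0)$ therefore carries the fraction

$$P_{\alpha,m}=2\sin k_1\,\Gamma_\alpha(E+m\Omega)|B_{\alpha,m}|^2/F^2. \tag{8}$$

Multiplying Eq. (7) by $\bar B_{\alpha,m}$, summing, and taking the imaginary part gives the flux balance

$$\sum_{\alpha,m}\Gamma_\alpha(E+m\Omega)|B_{\alpha,m}|^2=-F\,\mathrm{Im}(B_{s,0}+B_{c,0}). \tag{9}$$

Finally, let two solutions differ at $t=0$ by $y\in\ell^2$. Let $\delta b$ be their difference on the plaquette, extended by zero to $t<0$. Eliminating the half-chains by Duhamel's formula gives, for $t>0$,

$$i\,\delta\dot b=(2\gamma\Lambda-E)\delta b+\eta[\mathcal N(b+\delta b)-\mathcal N(b)+\mathcal K*\delta b]+\epsilon\chi(t). \tag{10}$$

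The causal kernel $\mathcal K_\alpha(t)=-ie^{i(E-o_\alpha)t}\mathrm J_1(2t)/t$, with $\mathrm J_1$ the Bessel function, is integrable, and

$$\int_0^\infty\mathcal K_\alpha(t)e^{i\omega t}dt=\sigma_\alpha(E+\omega),\qquad \int_0^\infty|\chi|^2dt\le2\|y\|^2. \tag{11}$$

Here $-\chi$ is the free evolution of the waveguide part of $y$, evaluated at $j=1$. Its bound follows from Plancherel's theorem, since the spectral density at that site is at most $1/\pi$.

## III. Stationary solutions

In Secs. III–V we fix a point $(\Delta,F,\gamma)$ with $0<\gamma<3/2$. "For weak coupling" means for all sufficiently small $\epsilon>0$ and all parameters in an $\epsilon$-independent neighborhood of that point. The symbol $o(1)$ refers to shrinking both $\epsilon$ and the neighborhood.

Substitute $b=e^{-i\Lambda\Omega_0t}(s,a,c,d)$ with $\Omega_0=2\gamma+\eta(\gamma-\frac12)$, and keep the resonant terms, as in the averaging method [14]. In the slow time $\eta t$ this gives

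$$\begin{aligned}
is'&=(\tfrac12-\Delta-i\Gamma+2n-|s|^2)s+a^2\bar s+2cd\bar a+F,\\
ia'&=(-\tfrac12-\Delta-i\Gamma+2n-|a|^2)a+s^2\bar a+2cd\bar s,\\
ic'&=(-\Delta-i\kappa+2n-|c|^2)c+2sa\bar d,\\
id'&=(-\Delta-i\kappa+2n-|d|^2)d+2sa\bar c,
\end{aligned} \tag{12}$$

where $n=|s|^2+|a|^2+|c|^2+|d|^2$, $\Gamma=\sqrt3/2$ and $\kappa=\sqrt{1-(\gamma-\frac12)^2}$. We use Eq. (12) only as an auxiliary system, and transfer each conclusion to Eq. (1) with a proof. Put $X=|s|^2$, $Y=|a|^2$, $N=X+Y$.

Consider the equilibria with $c=d=0$. Their Jacobian splits into an $(s,a)$ block and a $(c,d)$ block. The latter has the eigenvalues

$$-\kappa\pm\sqrt g,\qquad g=4XY-(\Delta-2N)^2, \tag{13}$$

each twice. The symmetry preserving equilibria, $a=0$, satisfy

$$F^2=G_0(X):=X[(X-\Delta+\tfrac12)^2+\Gamma^2].$$

Their $(s,a)$ eigenvalues $p$ solve $p(p+2\Gamma)+D_{s,a}=0$, where

$$D_{s,a}=(2X-\Delta\pm\tfrac12)^2+\Gamma^2-X^2,\qquad D_s=G_0'(X). \tag{14}$$

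For $a\ne0$ the second equation in (12) gives $s^2\bar a/a=z+i\Gamma$, with $z=\Delta+\frac12-2X-Y$. Hence $X^2=z^2+\Gamma^2$. The first equation gives $-F\bar s=R-i\Gamma N$, with $R=X(\frac12-\Delta+X+2Y)+Yz$. In terms of $r=2(X+z)>0$,

$$X=\tfrac14\Big(r+\frac3r\Big),\quad Y=\Delta+\tfrac12-\tfrac34\Big(r+\frac1r\Big),\quad N=\Delta+\frac{1-r}2, \tag{15}$$

and $R=rN/2+(1-r)X$. Since $r^2/4+\Gamma^2=rX$, the relation $F^2X=R^2+\Gamma^2N^2$ becomes

$$F^2=G(r):=r(\Delta+1-r)^2+\frac{3(r-1)^2}{4r}. \tag{16}$$

The SB equilibria are thus exactly one pair $(s,\pm a)$ for each positive root of Eq. (16) with $Y>0$.

For their stability we use $\psi_\pm=s\pm a$. These obey the equations of the driven Bose–Hubbard dimer [9,15],

$$i\psi_\pm'=(|\psi_\pm|^2-\Delta-i\Gamma)\psi_\pm+\tfrac12\psi_\mp+F.$$

The Jacobian is a Hamiltonian matrix minus $\Gamma$. Its characteristic polynomial is therefore $h^2+Th+D$ in the variable $h=p(p+2\Gamma)$. With $l_\pm=2|\psi_\pm|^2-\Delta-i\Gamma$ and $D_\pm=|l_\pm|^2-|\psi_\pm|^4$,

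$$T=D_++D_-+\tfrac12,\qquad D=D_+D_--\tfrac12\mathrm{Re}(l_+l_-+\psi_+^2\bar\psi_-^2)+\tfrac1{16}.$$

The two intensities $|\psi_\pm|^2$ are $N\pm\sqrt{rY}$, and $\mathrm{Re}(\psi_+^2\bar\psi_-^2)=N^2-8XY+rY$. Substitution gives

$$T=4\Delta r+2\Delta-3r^2-1,\qquad D=-4rY\,G'(r). \tag{17}$$

By the Routh–Hurwitz criterion, the $(s,a)$ block is stable exactly when

$$T>0,\qquad 0<D<T^2/4+3T/2. \tag{18}$$

Let $\mathcal U$ be the set of parameters $(\Delta,F,\gamma)$ for which

* every symmetry preserving equilibrium has $D_sD_a\ne0$ and $\min(D_s,D_a)<0$;
* every SB equilibrium has $D\ne0$ and $g>\kappa^2$.

These equilibria are bounded and nondegenerate, so $\mathcal U$ is open. We claim that for every $\gamma$ it contains the arc

$$F^2=2(\Delta-1)^2+\tfrac38,\qquad \Delta_\gamma<\Delta<2,\qquad \Delta_\gamma=\tfrac{11}4-\sqrt{\gamma^2-\gamma+1}. \tag{19}$$

For $\gamma=1$, the value used in Ref. [7], the range is $7/4<\Delta<2$.

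To see this, take $11/8<\Delta<2$ and $F$ as in Eq. (19). Then $r=2$ solves Eq. (16), with $X=7/8$ and $Y=\Delta-11/8$. On the interval $[r_-,r_+]$ where $Y(r)\ge0$ we have $r^2\le(4\Delta+2)r/3-1$. Hence

$$\begin{aligned}
\frac{G(r)-G(2)}{r-2}&=r^2-2\Delta r+(\Delta-1)^2+\frac34-\frac3{8r}\\
&\le(\Delta-1)^2-\frac14-\frac{2(\Delta-1)r}3-\frac3{8r}\\
&\le(\Delta-1)^2-\frac14-\sqrt{\Delta-1}<0 .
\end{aligned}$$

So $r=2$ is the only admissible root, and $G(r_+)<F^2<G(r_-)$.

The function $G_0$ has positive derivative in this range of $\Delta$, so the symmetric equilibrium is unique. The numbers $X(r_\pm)$ are the two zeros of $D_a$, and $G_0(X(r_\pm))=G(r_\pm)$. The symmetric equilibrium thus lies between them and has $D_a<0$. Finally, at $r=2$ we have $g=\frac74-(\Delta-\frac{11}4)^2$, which exceeds $\kappa^2$ exactly when $\Delta>\Delta_\gamma$. Since $11/8<\Delta_\gamma<2$, the claim follows.

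**Theorem 1.** *Suppose that the $(s,a)$ blocks of all equilibria with $c=d=0$ are invertible. For weak coupling, the stationary solutions of Eq. (1) correspond one-to-one to these equilibria and inherit their exponential instabilities. In particular, at each point of $\mathcal U$ all stationary solutions are linearly unstable. In that case, for any bounded initial state $\Psi$, the set of $y\in\ell^2$ for which the plaquette amplitudes evolving from $\Psi+y$ converge to those of a stationary solution is meagre.*

*Proof.* Since $\Gamma_\alpha(E)\to\Gamma$, Eq. (9) bounds all stationary solutions uniformly. Equation (7) then gives $B_c,B_d=O(\eta)$. The other two equations, divided by $\eta$, are a smooth $O(\eta)$ perturbation of the equilibrium equations. Compactness and the implicit function theorem give the correspondence.

Linearize Eq. (10) at a stationary solution $b_*$ and identify $\mathbb C^4$ with $\mathbb R^8$. The Laplace transform gives an $8\times8$ matrix $Q(p)=p+O(1)$, analytic for $\mathrm{Re}\,p>0$. At $\eta=0$ it is singular only at $p=0$, on the modes $s,a,\bar s,\bar a$, and at $p=\mp2i\gamma$, on the pair $(d,\bar c)$ and its conjugate.

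Put $p=\eta p'$ or $p=-i\Omega_0+\eta p'$. The Schur complement on the corresponding modes, divided by $\eta$, tends to $p'$ minus the corresponding Jacobian block of Eq. (12). The convergence is locally uniform in $\mathrm{Re}\,p'>0$. By Hurwitz's theorem, an unstable eigenvalue yields a zero $p_0$ of $\det Q$ with $\mathrm{Re}\,p_0>0$. This is a growing square-summable mode of the linearized lattice.

For the last assertion, consider the closed set of $y$ such that $|b(t)-b_*|\le\delta_0$ for all $t\ge t_0$. It suffices to show that for small $\delta_0$ and every integer $t_0\ge0$ this set has empty interior.

Suppose it has an interior point. The flow is a homeomorphism, so we can change $b(t_0)$ alone by any small vector $\xi_0$ and remain in the set. Shift $t_0$ to zero. The difference obeys Eq. (10) with $\chi=0$, so

$$Q(p)\widehat{\delta b}(p)=\xi_0+\hat\rho(p),\qquad |\rho(t)|\le C\delta_0|\delta b(t)|.$$

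Choose $0<p_1<\mathrm{Re}\,p_0$ such that $\det Q\neq0$ on the line $\mathrm{Re}\,p=p_1$. There $\|Q^{-1}\|\le C/(1+|p|)$. For small $\delta_0$, Plancherel's theorem gives $\|e^{-p_1t}\delta b\|_{L^2}\le C|\xi_0|$, and hence $|\hat\rho(p_0)|\le C\delta_0|\xi_0|$.

A unit left null vector $l$ of $Q(p_0)$ therefore satisfies $|l\cdot\xi_0|\le C\delta_0|\xi_0|$ for all small $\xi_0\in\mathbb R^8$. This is impossible if $C\delta_0<1/\sqrt8$. ∎

The state $\Psi$ may be a wave front such as the one used in Ref. [7]. A generic arbitrarily small perturbation of it then prevents relaxation to any stationary solution.

## IV. Satellite waves

The subspace $c=d=w$ is invariant under Eq. (12). We call this six-dimensional real system the *reduced system*. For an equilibrium with $w\ne0$ put

$$W=|w|^2,\qquad \mu=\Delta-2N-3W,\qquad \beta=W/Y.$$

The $w$ equation reads $2sa\bar w/w=\mu+i\kappa$. In particular $a\ne0$, so these satellites require SB. The $a$ equation becomes $s^2\bar a/a=z+i(\Gamma+\kappa\beta)$, with a modified $z$. Proceeding as before, we obtain

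$$\begin{gathered}
4XY=\mu^2+\kappa^2,\qquad X^2=z^2+(\Gamma+\kappa\beta)^2,\qquad F^2X=R^2+(\Gamma N+2\kappa W)^2,\\
z=\tfrac12+(1-\beta)(Y+\mu),\qquad R=X(\tfrac12-\Delta+X+2Y+4W)+W\mu+Yz.
\end{gathered} \tag{20}$$

Such equilibria exist everywhere in $\mathcal U$, by an index count. The identity

$$(N+2W)'=-2\Gamma N-4\kappa W-2F\,\mathrm{Im}\,s$$

shows that the total index is 1, both for the reduced system and for its subspace $w=0$.

Within that subspace there are one or three symmetric equilibria. The outer ones have $D_s>0$, hence $D_a<0$. By convexity of $D_a$, a middle one also has $D_a<0$, and it has $D_s<0$. Their indices thus sum to $-1$, and those of the SB equilibria sum to 2.

In six dimensions each index is multiplied by the sign of $\kappa^2-g$. The equilibria with $w=0$ therefore contribute $-1-2=-3$. They are isolated, so the equilibria with $w\ne0$ form a compact set of total index 4.

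**Theorem 2.** *At every point of $\mathcal U$, for weak coupling, Eq. (1) has a comb with*

$$\Omega=2\gamma+(\gamma-\tfrac12)\epsilon^2+O(\epsilon^4). \tag{21}$$

*It satisfies $B(\varphi)=e^{-i\Lambda\varphi}Z+o(1)$ in $\mathcal W$, where $Z=(s,a,w,w)$ is an equilibrium with $w\ne0$. The symmetric satellite at $E-\Omega$ and the antisymmetric satellite at $E+\Omega$ each carry the fraction $\sqrt3\,\kappa W/F^2+o(1)$ of the incident flux. All other satellites together carry $O(\epsilon^4)$. Moreover, every nondegenerate equilibrium of the reduced system with $w\ne0$ gives such a comb.*

*Proof.* Put $\Omega=\Omega_0+\eta\nu$ with $\nu$ bounded. For $m\ne\Lambda_\alpha$, the bracket in Eq. (7) has modulus at least $\gamma$. The contraction principle determines these coefficients as continuous functions of $\nu$ and of the four resonant coefficients $(s,a,c,d)$. Their norm in $\mathcal W$ is $O(\eta)$.

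The four remaining equations, divided by $\eta$, are the equilibrium equations of (12) with extra terms $\nu c$ and $-\nu d$ in the last two lines. The error is $O(\eta)$, uniformly on bounded sets.

Fix the origin of time by writing $c=we^{-\delta}$, $d=we^{\delta}$ with real $\delta$. Divide the last two equations by $c$ and $d$ respectively and subtract. Without the error terms the result is

$$2\nu+2\sinh(2\delta)\,(W+2sa\bar w/w)=0. \tag{22}$$

Near the compact set of equilibria, the last factor has imaginary part close to $\kappa>0$. Equation (22) then has only the solution $\nu=\delta=0$, with positive Jacobian in $(\nu,\delta)$. At that solution the other equations are those of the reduced system.

The eight real equations consequently have Brouwer degree $\pm4$ near this set, and degree $\pm1$ near a single nondegenerate equilibrium. The error does not change the degree, so an exact solution exists. It satisfies Eq. (22) up to $O(\eta)$, whence $\nu=O(\eta)$. The flux statements follow from Eq. (8). ∎

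We next show that stable equilibria with $w\ne0$ exist for every $\gamma$. Consider the endpoint $\Delta=\Delta_\gamma$ of the arc (19). There

$$X=\tfrac78,\quad z=\tfrac18,\quad R=Y,\quad \mu=-Y-\tfrac38,\quad \kappa^2=g=-Y^2+\tfrac{11}4Y-\tfrac9{64},$$

and $0<Y\le\frac{11}8-\frac{\sqrt3}2<\frac{13}{24}$. Equation (17) gives $T=10Y+\frac34$ and $D=Y(\frac{51}8+26Y-8Y^2)>0$. Also

$$T^2/4+3T/2-D=8Y^3-Y^2+\tfrac{99}8Y+\tfrac{81}{64}>0.$$

By Eq. (18) the $(s,a)$ block is stable. The $w$ block has the eigenvalues $0$ and $-2\kappa$.

The symmetry $w\to-w$ makes the bifurcation a pitchfork. On the center manifold it has the form $\rho'=\rho(\sqrt g-\kappa+l_1\rho^2+\dots)$ [16]. To find the sign of $l_1$, we follow the branch (20) at fixed $\Delta$ and $F$, letting $\kappa$ vary. Then $l_1$ has the sign of $d\kappa^2/d\beta$ at $\beta=0$.

Denote these derivatives by a subscript $\beta$. From Eq. (20),

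$$\begin{gathered}
\mu_\beta=-2X_\beta-2Y_\beta-3Y,\qquad z_\beta=-2X_\beta-Y_\beta-3Y+\tfrac38,\\
R_\beta=(\tfrac78-Y)X_\beta+(\tfrac{15}8-Y)Y_\beta+\tfrac72Y-4Y^2.
\end{gathered}$$

The second and third relations in Eq. (20) now give

$$9X_\beta+Y_\beta=C_0,\qquad C_1X_\beta+C_2Y_\beta=-C_3,$$

where

$$\begin{aligned}
C_0&=\tfrac38-3Y+8\Gamma\kappa, & C_1&=\tfrac{21}{32}+\tfrac74Y-4Y^2,\\
C_2&=\tfrac{21}{16}+\tfrac{21}4Y-2Y^2,\quad & C_3&=7Y^2-8Y^3+4\Gamma\kappa Y(Y+\tfrac78).
\end{aligned}$$

All four constants are positive in our range of $Y$, and $9C_2>C_1$. For $C_0$, use $\kappa>Y$ when $Y\ge1/8$. It follows that

$$X_\beta=\frac{C_0C_2+C_3}{9C_2-C_1}>0,\qquad -9X_\beta<Y_\beta<0.$$

The first relation in Eq. (20) finally gives

$$\frac{d\kappa^2}{d\beta}=-\tfrac32X_\beta+(2-4Y)Y_\beta-6Y(Y+\tfrac38)<0, \tag{23}$$

because $4Y-2<1/6$.

The bifurcation is thus supercritical. Let $\mathcal U_{\rm st}$ be the part of a small neighborhood of these endpoints where $g>\kappa^2$. It is an open subset of $\mathcal U$ and contains an initial piece of the arc (19) for every $\gamma$. At each of its points the reduced system has an equilibrium with $w\ne0$ whose six eigenvalues have negative real parts.

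## V. Time evolution

Averaging by itself controls only times of order $1/\eta$. For all times we must handle the memory in Eq. (10) together with the neutral phase of the comb, which may drift by a large amount. We do so by bounding the memory error in terms of the *rate* of that drift.

**Theorem 3.** *Let $Z$ be an equilibrium of the reduced system with $w\ne0$ whose six eigenvalues have negative real parts. Suppose that $3/(2\gamma)$ is not an integer. For weak coupling the corresponding comb is orbitally asymptotically stable in the infinite lattice. Precisely, there are $\delta_0,C>0$, independent of $\epsilon$, such that for every initial perturbation with $\|y\|\le\delta_0$ there is a phase $\varphi(t)$ with $\dot\varphi\to\Omega$ and*

$$\sup_{t\ge0}|b-B(\varphi)|^2+\epsilon^2\int_0^\infty|b-B(\varphi)|^2dt\le C\|y\|^2. \tag{24}$$

*At each site, the difference between the solution and the comb taken at phase $\varphi(t)$ tends to zero.*

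The theorem applies on $\mathcal U_{\rm st}$ for all such $\gamma$, including $\gamma=1$.

*Proof.* The Jacobian $\mathcal J$ of Eq. (12) at $Z$ commutes with the exchange $c\leftrightarrow d$. Its even part is stable by assumption. Its odd part is two-dimensional, has trace $-2\kappa$, and has the null vector $\tau=-i\Lambda Z$. Let $l$ be the real left null functional with $l(\tau)=1$. Then all eigenvalues of $\bar A=\mathcal J-\tau l$ have negative real parts.

For $t\ge0$ define $\theta$ and $\xi$ by

$$b=B(\varphi)+e^{-i\Lambda\varphi}\xi,\qquad \varphi=\Omega t+\theta,\qquad \dot\theta=\eta\,l(\xi),\qquad \theta(0)=0.$$

For $t<0$ put $\theta=\xi=0$, so that $b$ is continued by the comb. Equations (7) and (10) give

$$i\dot b=(2\gamma\Lambda-E)b+\eta[\mathcal N(b)+f+\mathcal K*b]+\epsilon\chi,\qquad t>0.$$

Define the memory error $M$ by

$$\mathcal K*b=\sum_m\sigma(E+m\Omega)B_me^{-im\varphi}+\Sigma\,e^{-i\Lambda\varphi}\xi+M,$$

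where $\Sigma=\mathrm{diag}\,\sigma_\alpha(E+\Lambda_\alpha\Omega)$. Subtracting the comb equation at the phase $\varphi$ gives

$$\begin{aligned}
\dot\xi={}&-\dot\theta\,e^{i\Lambda\varphi}B'(\varphi)+i[(\Omega-2\gamma+\dot\theta)\Lambda+E-\eta\Sigma]\xi\\
&-i\eta e^{i\Lambda\varphi}[\mathcal N(b)-\mathcal N(B(\varphi))+M]-i\epsilon e^{i\Lambda\varphi}\chi .
\end{aligned}$$

By Theorem 2, $e^{i\Lambda\varphi}B'=\tau+o(1)$ uniformly. As long as $|\xi|\le1$ we therefore have

$$\dot\xi=\eta A(\varphi)\xi+\eta\,O\big((|\xi|+o(1))|\xi|\big)+O(\eta|M|+\epsilon|\chi|). \tag{25}$$

Here $A(\varphi)$ is a fixed real matrix trigonometric polynomial with mean $\bar A$.

We now estimate $M$. Let $H(t)$ be constant for $t<0$, jump by $H_0$ at zero, and be continuously differentiable afterwards. Integration by parts gives

$$e^{im\Omega t}\,\mathcal K_\alpha*(e^{-im\Omega t}H)-\sigma_\alpha(E+m\Omega)H=-q_mH_0-q_m*\dot H,$$

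where $q_m(t)=\int_t^\infty\mathcal K_\alpha(t')e^{im\Omega t'}dt'$ for $t>0$. The Fourier–Laplace transform of $q_m$ is

$$\frac{\sigma_\alpha(E+m\Omega+\omega)-\sigma_\alpha(E+m\Omega)}{i\omega}.$$

Since $3/(2\gamma)$ is not an integer, the energies $E+m\Omega$ stay a fixed distance from the band edges $\pm1,\pm3$. The transform is thus bounded by $C/(1+|\omega|)$ in the upper half-plane, uniformly in $m$. By the Paley–Wiener theorem, both the $L^2$ norm of $q_m$ and its norm as a convolution operator on $L^2$ are uniformly bounded.

Apply this to $H=B_me^{-im\theta}$, using $\sum|m||B_m|\le C$, and to the components of $H=e^{-i\Lambda\theta}\xi$. With $\|\cdot\|_2$ the norm of $L^2(0,t_1)$, we get

$$\|M\|_2\le C\big(\|\dot\theta\|_2+\|\dot\xi\|_2+|\xi(0)|\big),$$

where $C$ does not depend on $t_1$. Insert Eq. (25) and Eq. (11), and absorb the term $C\eta\|M\|_2$. This yields

$$\|M\|_2\le C(\eta\|\xi\|_2+\|y\|). \tag{26}$$

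Choose $\Pi>0$ with $\Pi\bar A+\bar A^T\Pi=-2$. Choose a periodic symmetric matrix $\Pi_1$ with

$$2\gamma\,\Pi_1'=-\Pi(A-\bar A)-(A-\bar A)^T\Pi.$$

The function $\mathcal L=\xi^T[\Pi+\eta\Pi_1(\varphi)]\xi$ is comparable to $|\xi|^2$. While $|\xi|$ is below a small fixed constant, Eq. (25) and $\epsilon^2=\eta$ give

$$\dot{\mathcal L}\le-\eta|\xi|^2+C(\eta|M|^2+|\chi|^2).$$

Integrating and using Eq. (26), we find

$$|\xi(t_1)|^2+\eta\|\xi\|_2^2\le C\|y\|^2+C\eta^3\|\xi\|_2^2 .$$

The last term is absorbed on the left. For small $\|y\|$ the assumed bound on $|\xi|$ is therefore never reached, and Eq. (24) follows. Both $\xi$ and $\dot\xi$ belong to $L^2(0,\infty)$, so $\xi\to0$ and $\dot\theta\to0$.

At a waveguide site $j$, the difference from the comb is the sum of two terms. The first is the free evolution of $y$, which tends to zero by the Riemann–Lebesgue lemma. The second is the integral over $t'>0$ of $b(t-t')-B(\varphi(t)-\Omega t')$ against a kernel of modulus $\epsilon j|\mathrm J_j(2t')|/t'$. It tends to zero by dominated convergence. ∎

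## VI. Mode conversion

We now leave the regime $E=O(\epsilon^2)$. Introduce $S=\sqrt\lambda\,e^{iEt}(u+v)/2$ and $V=\sqrt\lambda\,e^{iEt}(u-v)/2$. Each has two components, $L$ for $n=0$ and $R$ for $n=1$. Let $\Theta$ exchange them, and put $\omega_m=E+m\Omega$. Equation (7) becomes

$$\begin{aligned}
[\omega_m+\gamma-\eta\sigma_s(\omega_m)+\gamma\Theta]S_m&=[(|S|^2+2|V|^2)S+V^2\bar S]_m+2\epsilon^3F\delta_{m,0}(1,0)^T,\\
[\omega_m-\gamma-\eta\sigma_a(\omega_m)+\gamma\Theta]V_m&=[(|V|^2+2|S|^2)V+S^2\bar V]_m.
\end{aligned} \tag{27}$$

Let $\mathcal E$ be the total fraction of the flux that changes its channel or its energy. Write the left side of Eq. (9) as $q_0+q$, where $q_0$ comes from the lines $(s,0)$ and $(c,0)$. Then $\mathcal E=2q\sin k_1/F^2$ and $q_0+q\le F|B_{s,0}+B_{c,0}|$. Put $I_{L,R}=|S_{L,R;0}|^2=\eta|B_{c,0}\pm B_{s,0}|^2$. It follows that

$$\mathcal E\le\frac{4qq_0}{(q+q_0)^2}\,\frac{I_L}{I_L+I_R}, \tag{28}$$

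with equality when the source is in quadrature with $S_{L,0}$.

For the dimer the same balance holds with $I_L=I_R$. Hence $\mathcal E\le1/2$, the familiar limit for a resonator coupled equally to two ports. This accounts for the efficiency found in Ref. [7].

For the plaquette we will achieve both $I_L\gg I_R$ and $q=q_0$, the critical coupling condition of resonator theory [17]. Near the band edge $E=1$ the quantity $q_0$ is small, so satellites of small amplitude suffice.

**Theorem 4.** *For every sufficiently small $\epsilon>0$ and every $\lambda>0$ there are $\gamma\in(0.11,0.115)$, $E<1$ and $A_0\ne0$ for which Eq. (1) has a comb whose two antisymmetric satellites at $E\pm\Omega$ together carry more than 98.9% of the incident flux.*

*Proof.* We take $S$ with even harmonics only and $V$ with odd harmonics only. This is the half-period symmetry noted in Ref. [8]. We change the overall phase so that $S_{L,0}$ is real. Of the equation for $S_{L,0}$ we impose only the real part, without a source. Its imaginary part then defines a source in quadrature.

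Put $k=\pi-k_1$, so that $E=-1+2\cos k$ and $\sigma_s(E)=e^{-ik}$ are smooth in $k$. At $k=0$ there is a constant solution $V=0$, $S=(\sqrt{I_L},-\sqrt{I_R})$, with

$$I_L+I_R=I:=1+\gamma-\eta,\qquad I_LI_R=\gamma^2,\qquad I_L>I_R. \tag{29}$$

The linearization at this solution splits into blocks $(m,-m)$.

*The block $m=\pm1$.* By Eq. (5) this block depends on $\Omega$ through

$$\zeta=\Omega-\eta\big(\Omega/2-i\sqrt{1-\Omega^2/4}\big).$$

It reads $\zeta(V_1\mp\bar V_{-1})=L_\pm(V_1\pm\bar V_{-1})$, where

$$L_\pm=\gamma-1-\gamma\Theta+(2\pm1)\,\mathrm{diag}(I_L,I_R).$$

Its determinant is $\Phi=\zeta^4-\mathcal T\zeta^2+\mathcal D$, with $\mathcal T=\mathrm{tr}\,L_-L_+$ and $\mathcal D=\det L_-L_+$ real. At $\eta=0$,

$$\begin{gathered}
\mathcal T=1+2\gamma+5\gamma^2,\qquad \mathcal D=4\gamma(1-\gamma)(1+\gamma-6\gamma^2),\\
\mathcal T^2-4\mathcal D=1-12\gamma+14\gamma^2+132\gamma^3-71\gamma^4.
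\end{gathered}$$

The last polynomial exceeds $0.014$ at $\gamma=0.11$ and is below $-0.006$ at $\gamma=0.115$. Its derivative is negative in between, so it has a simple zero $\gamma_*$ there. The corresponding $\Omega_*=\sqrt{\mathcal T/2}$ lies in $(0.80,0.81)$.

Consider the two real equations

$$\Phi_1:=\mathrm{Re}\,\zeta^2-\mathcal T/2=0,\qquad \Phi_2:=(\mathrm{Im}\,\zeta^2)^2+\mathcal T^2/4-\mathcal D=0.$$

At $\eta=0$ the point $(\gamma_*,\Omega_*)$ is a nondegenerate solution. It continues to a nondegenerate solution $(\gamma_\eta,\Omega_\eta)$. Since

$$\Phi=\Phi_1^2-\Phi_2+2i\Phi_1\,\mathrm{Im}\,\zeta^2,$$

we have $\Phi=0$ there.

For $\eta>0$ we have $\mathrm{Im}\,\zeta^2\ne0$, which has two consequences. First, the differential $d\Phi:\mathbb R^2\to\mathbb C$ with respect to $(\gamma,\Omega)$ is invertible. Second, the four roots $\pm\zeta,\pm\bar\zeta$ are distinct, so the block has a kernel of complex dimension one. Let $\hat V$ span it.

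*The other blocks.* For $m=0$, the real parts give the determinant $-2(I^2-4\gamma^2)\ne0$. The imaginary part of the $R$ equation has the coefficient $I_L\ne0$.

For even $m\neq0$, replace $\gamma-1$ by $-I$ in $L_\pm$. The product of these matrices has the eigenvalues $0$ and $I^2-4\gamma^2$. At $\eta=0$ both are smaller than $4\Omega_*^2$, so these blocks are invertible. An odd block is singular at $\eta=0$ only if $m^2\Omega_*^2=\Omega_*^2$, which excludes $|m|\ge3$.

The blocks grow like $|m|\Omega$, so they stay invertible for small $\eta$, with inverses $O(1/|m|)$. No harmonic $m\ne0$ lies at an edge of its own channel. The equations therefore define a continuously differentiable map from $\mathcal W$ to $\ell^1$.

*Bifurcation.* Fix a small $\eta>0$. As in the usual proof of the Hopf theorem, write $V=\rho(\hat V+V^\perp)$, with real $\rho$ and $V^\perp$ in a complement of the kernel. Divide the $V$ equation by $\rho$.

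At $\rho=k=0$ the derivative with respect to $(S,V^\perp,\gamma,\Omega)$ is invertible. Indeed, the $S$ equation determines the variation of $S$. The projection of the $V$ equation on the cokernel is then a nonzero multiple of $d\Phi$. The implicit function theorem gives solutions for all small $(\rho,k)$.

At $\rho=0$, uniqueness shows that $S$ is constant and $\hat V+V^\perp$ contains only $m=\pm1$. Thus all harmonics with $|m|\ge2$ are $O(\rho^2)$. The two first satellites lie inside the antisymmetric band. Their contribution to $q$ is at least a positive constant times $\rho^2$, and the rest of $q$ is $O(\rho^4)$.

For small $k>0$, the quantity $q_0$ is positive and $O(k)$, while $q=0$ at $\rho=0$. The intermediate value theorem gives $\rho=O(\sqrt k)$ with $q=q_0$. The source is nonzero by Eq. (9), and equality holds in Eq. (28). As $k\to0$, the fraction carried by the two first satellites therefore tends to

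$$\frac{I_L}{I}=\frac12\left(1+\sqrt{1-4\gamma_\eta^2/I^2}\right).$$

Since $\gamma_*<0.115$, the limit of this expression as $\eta\to0$ exceeds $0.9892$. ∎

## VII. Summary and discussion

We have considered the nonlinear plaquette together with its infinite waveguides. For weak coupling, its stationary solutions and their instabilities follow from the closed formulas (13)–(18). For every $0<\gamma<3/2$ all of them are unstable in an open domain. This domain lies at $E\sim\epsilon^2$ and $\lambda|A_0|^2\sim\epsilon^4$, so the required input can be made arbitrarily weak. Exact combs exist throughout it. On $\mathcal U_{\rm st}$, for noninteger $3/(2\gamma)$, they attract all nearby solutions up to a phase, with radiation into the waveguides as the only damping.

Equation (13) explains the order of events observed in Ref. [7]. The satellites are pumped by the product $sa$, so the symmetry must break first. By Eq. (21), their spacing does not depend on the input through order $\epsilon^2$. For $\gamma=1$ and $\epsilon=0.4$ the formula gives $2.08$, against the value $2.11$ reported there. We have not estimated the admissible range of $\epsilon$, so this is only a comparison.

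The plaquette also escapes the 50% limit of the dimer, because its field can be self-trapped on the input side. Near the band edge, where the incident flux is small, the conversion into two antisymmetric satellites exceeds 98.9%. Theorem 4 asserts existence only. The stability of those solutions remains open, as does that of the combs in $\mathcal U\setminus\mathcal U_{\rm st}$. For the latter, Theorem 3 gives a sufficient test in terms of a $6\times6$ matrix.
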